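\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\uL}{\underline L}
\newcommand{\bt}{\bar\theta}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cX}{\mathcal X}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Div}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{Majda's conjecture for typical large spherically symmetric solutions to 3D compressible Euler equations of Chaplygin gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
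We study the 3D isentropic Euler equations of Chaplygin gases with spherically symmetric $H^s$ data, $s>\frac52$, of arbitrary size. A.~Majda conjectured that a solution of such a totally linearly degenerate system typically remains classical unless it leaves every compact subset of the state space. We prove this in spherical symmetry: the data for which the alternative fails are nowhere dense, in a topology at the scaling regularity in which the solution depends continuously on its data. Two further results hold for all spherically symmetric data. First, no shock can form. A bounded solution can lose regularity only at the center, and only by becoming discontinuous there. Second, every bounded global solution returns to rest. The proofs rest on a maximum principle in the radial variable, a Liouville theorem which excludes concentration at the center, and a blue-shift instability.

\medskip
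\noindent{\bf Keywords.} Chaplygin gases, linear degeneracy, large data, maximum principle, blue shift
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Main results and remarks}

A Chaplygin gas filling $\R^3$ obeys
\begin{equation}\label{Euler}
\left\{
\begin{aligned}
&\p_t\rho+\Div(\rho v)=0,\\
&\p_t(\rho v)+\Div(\rho v\otimes v)+\nabla p=0,\qquad p=P_0-\frac1\rho .
\end{aligned}
\right.
\end{equation}
The units are chosen so that the density $\rho$ and the sound speed $c=1/\rho$ equal $1$ at infinity. Every characteristic field of \eqref{Euler} is linearly degenerate. For systems of this kind Majda \cite[p.~89]{Majda} proposed the following, which is also the motivating problem of the recent paper \cite{GY} by Gao and Yin.

\medskip
{\bf Conjecture.} A classical $H^s$ solution, $s>\frac52$, is typically global, unless the solution itself leaves every compact subset of the state space $\{\rho>0\}$ in finite time.
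\medskip

In \cite{GY} the data are small, and the second alternative never occurs. Here we treat data of arbitrary size, for which both alternatives occur, under the assumption of spherical symmetry.

Fix $s>\frac52$ and let $r=|x|$. Denote by $\cD$ the set of data
\[
U_0=(\rho_0,v_0)=\Big(\rho_0(r),\,u_0(r)\frac xr\Big),\qquad \rho_0>0,\qquad (\rho_0-1,v_0)\in H^s(\R^3).
\]
Each $U_0\in\cD$ has a unique maximal classical solution $U=(\rho,v)=(\rho(t,r),u(t,r)x/r)$, with
$(\rho-1,v)\in C([0,T);H^s)\cap C^1([0,T);H^{s-1})$. We call $U$ \emph{bounded} if
\[
\sup_{[0,T)\times\R^3}\big(\rho+\rho^{-1}+|v|\big)<\infty .
\]
If $U$ is bounded and $T<\infty$, then $\nabla U$ is unbounded; see \cite[Chapter 2]{Majda} and \cite[Chapter 4]{BCD}. The alternative in the conjecture fails exactly on the exceptional set
\[
\cE=\{U_0\in\cD:\ T<\infty\text{ and $U$ is bounded}\}.
\]

To give a meaning to ``typically'' we need a topology. Extend $\rho_0$ evenly and $u_0$ oddly to $r\in\R$. The data are then encoded in the single function $A_0=u_0+1/\rho_0$ on $\R$. For a function $A$ on $\R$ put $f=(rA)'$, let $\omega_f(h)=\sup_{|r-r'|\le h}|f(r)-f(r')|$, and define
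\begin{equation}\label{Xnorm}
\|A\|_{\cX}=\|f\|_{L^\infty}+\Big(\int_0^1\omega_f(h)^2\,\frac{dh}h\Big)^{1/2}.
\end{equation}
We give $\cD$ the distance $\|A_0-A_0'\|_{\cX}$. Apart from the cutoff $h\le1$, this norm is invariant under the scaling $U(\lambda t,\lambda x)$ of \eqref{Euler}. For every $\sigma>\frac32$, convergence of $(1/\rho_0,v_0)$ in $H^\sigma(\R^3)$ implies convergence in $\cX$.

\begin{theorem}\label{thm1}
The set $\cE$ is nowhere dense in $(\cD,\cX)$. Thus, for an open and dense set of spherically symmetric data of arbitrary size, either the classical solution is global, or $\rho+\rho^{-1}+|v|$ becomes unbounded in finite time.

More precisely, let $U_0\in\cE$ have lifespan $T$. There are $\alpha>0$ and $U_0^n\in\cD$ such that $(1/\rho_0^n-1/\rho_0,\,v_0^n-v_0)$ is smooth, compactly supported, and tends to $0$ in $H^{3/2+\alpha}(\R^3)$. Each $U_0^n$ has an $\cX$-neighborhood in which every solution has lifespan less than $T$, stays regular near $x=0$, and has $\rho+|v|$ unbounded.
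\end{theorem}

Theorem \ref{thm1} is deduced from a description of all possible exceptions.

\begin{theorem}\label{thm2}
Let $U_0\in\cE$ have lifespan $T$. Then $\nabla U$ is bounded outside every neighborhood of $x=0$. There is a characteristic $r=R(t)$ of speed $u-c$, with $R(t)\sim T-t$, such that for $t$ near $T$ the flow is uniformly subsonic in the cone $r\le R(t)$ and satisfies $|\nabla U|\le C/r$ there. Moreover,
\begin{equation}\label{rate}
\liminf_{t\to T}\ \frac1{|\log(T-t)|}\int_0^t\frac{u(t',R(t'))^2}{T-t'}\,dt'>0 .
\end{equation}
In particular $v$ has no limit at $(T,0)$, and $\rho(t,0)$ has no limit as $t\to T$.
\end{theorem}

\begin{theorem}\label{thm3}
Let $U_0\in\cD$. If $T=\infty$ and $U$ is bounded, then $(\rho,v)(t,\cdot)\to(1,0)$ uniformly on compact subsets of $\R^3$ as $t\to\infty$.
\end{theorem}

\begin{remark}
When a shock forms, the gradient blows up while the solution stays bounded and continuous. By Theorem \ref{thm2} this never happens for $U_0\in\cD$, however large the data and however strongly the waves focus. The alternative in the conjecture holds, with no genericity assumption, whenever the density at the center has a limit at time $T$.
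\end{remark}

\begin{remark}
The topology $\cX$ is not so weak as to make Theorem \ref{thm1} trivial. By Proposition \ref{prop:stab} the lifespan is lower semicontinuous in $\cX$, and solutions depend continuously on their data. So an $\cX$-small perturbation cannot destroy a solution on a compact time interval on which it is classical. Since the perturbations in Theorem \ref{thm1} are small in $L^2$, the theorem also holds in the topology of $\cX\cap L^2$.
\end{remark}

\begin{remark}
We state plainly what is not proved. All three theorems assume spherical symmetry. We do not show that $\cE$ is empty, nor that it is nowhere dense in the $H^s$ topology, and the exponent $\alpha$ depends on $U_0$. The same limitation on the topology is present in Christodoulou's proof \cite{Chr99} of weak cosmic censorship for the spherically symmetric Einstein-scalar field system. There the exceptional set is not empty \cite{Chr94}, and the conclusion is known to depend on the regularity of the perturbations \cite{SZ,Zheng}.
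\end{remark}

\subsection{Previous results}

For general pressure laws, small smooth disturbances of a constant state can form shocks \cite{Sideris,CM}. For Chaplygin gases the following is known.

$\bullet$ For irrotational flows, \eqref{Euler} is the light-cone form of the equation of timelike minimal hypersurfaces \cite{BH}, and it satisfies the null condition. Small, rapidly decaying data give global solutions by \cite{Chr86,Kl}. Gao and Yin \cite{GY} lower the required $L^2$ weight to $\langle x\rangle^{1+\mu}$.

$\bullet$ Small symmetric data with variable entropy or with swirl also give global solutions; see Godin \cite{Godin} for 3D spherical symmetry and \cite{DWY,HY} for 2D axial symmetry.

$\bullet$ For large data, global minimal hypersurfaces of short pulse type are constructed in \cite{WW}. Special classes of data leading to blowup are studied in \cite{KWZ,LZ,CL}.

$\bullet$ For linearly degenerate $2\times2$ systems in one space dimension, bounds on the solution imply bounds on its gradient \cite{RS}. The same mechanism works for symmetric flows away from the center; see Lemma \ref{lem:off}, and Wong \cite{Wong} for minimal submanifolds away from the axis. It gives nothing at the center, where a bound on the solution is only a critical bound.

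We know of no earlier result which verifies the conjecture for a dense set of large data in a multidimensional setting that includes the center.

The architecture of our proof, an extension principle followed by a blue-shift instability, is due to Christodoulou \cite{Chr93,Chr99}. See also \cite{LL}, and \cite{Li} for perturbations inside the singular cone, as used here. The idea of excluding concentration by showing that solutions without radiation are trivial comes from Duyckaerts, Kenig and Merle \cite{DKM}. We use no theorem from these works.

\subsection{Sketch of the proof}

Let $A=u+c$ and $B=u-c$. Where the flow is subsonic, put $\theta=\log A$ and $\bt=\log(-B)$.

{\bf Step 1. A maximum principle in $r$.}
If $\log r$ is used as the evolution variable, \eqref{Euler} says that $\theta$ and $\bt$ relax toward each other as $r$ increases. Hence both are controlled by their values at the center. The quantity $z=2\theta+r\,d\theta/dr$, with the derivative taken along outgoing characteristics, relaxes toward $2\theta$ in the same way. This gives $|\nabla U|\le C/r$ for bounded solutions of any size.

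{\bf Step 2. No concentration at small scales.}
Suppose that the Mach number is small at some scale, but not at a much smaller one. A blowup argument then produces an eternal solution which receives no incoming waves. Conservation of energy and mass forces this solution to be constant, which is a contradiction.

{\bf Step 3. The blue shift.}
Neighboring incoming characteristics approach each other at the rate $2u^2/(rA)$. If \eqref{rate} fails, the incoming waves stay regular down to a long range of scales on which the Mach number is small. Step 2 and a small data lemma then continue the solution beyond $T$.

{\bf Step 4. Instability.}
In characteristic coordinates the system is semilinear, and it is almost linear in a thin strip along $r=R(t)$. By \eqref{rate}, a subcritically small bump placed in this strip is amplified until $A$ becomes infinite. This happens before the bump reaches the center.

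{\bf Step 5. Openness.}
A square-Dini modulus of continuity of $z$ is propagated through the center. Hence the blowup of Step 4 persists on an $\cX$-open set.

Sections \ref{sec:pre}--\ref{sec:center} contain the basic identities and estimates, including Step 1. Steps 2--5 occupy Sections \ref{sec:liou}--\ref{sec:stab}, and the theorems are proved in Section \ref{sec:proofs}.

\subsection{Notations}

\begin{description}
\item[$\blacktriangleright$] $L=\p_t+A\p_r$ and $\uL=\p_t+B\p_r$. Their integral curves are called \emph{outgoing} and \emph{incoming rays}. The line $r=0$ is the \emph{axis}.
\item[$\blacktriangleright$] The flow is \emph{subsonic} at a point if $A>0>B$ there.
\item[$\blacktriangleright$] A \emph{modulus} is a continuous, concave, nondecreasing function $\omega\not\equiv0$ on $[0,\infty)$ with $\omega(0)=0$. Then $\omega(h)/h$ is nonincreasing. It is \emph{square-Dini} if $\int_0^1\omega^2\,dh/h<\infty$. A function $f$ \emph{has modulus} $\omega$ if $|f(r)-f(r')|\le\omega(|r-r'|)$.
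\item[$\blacktriangleright$] $C$ and $k$ denote positive constants, large and small respectively, which may change from line to line. We write $f\sim g$ if $kg\le f\le Cg$.
\end{description}

\section{Preliminaries}\label{sec:pre}

\subsection{Characteristic form}

In spherical symmetry \eqref{Euler} is equivalent to
\begin{equation}\label{AB}
\uL A=\frac{2cu}r,\qquad LB=-\frac{2cu}r,\qquad\text{where } 2cu=\frac{A^2-B^2}2 .
\end{equation}
Consequently,
\begin{equation}\label{comm}
\uL c=c\Big(B_r+\frac{2u}r\Big),\qquad Lc=c\Big(A_r+\frac{2u}r\Big),\qquad [\uL,L]=\frac{2u}r(L-\uL).
\end{equation}
The system is invariant under $(A,B)\mapsto(A,B)(\lambda t,\lambda r)$ and under $(A,B)\mapsto\lambda(A,B)(\lambda t,r)$.

We extend $c$ evenly and $u$ oddly to $r\in\R$. Then $B(t,r)=-A(t,-r)$, and \eqref{AB} holds for $r\neq0$. An incoming ray which reaches the axis continues into $r<0$ as the mirror image of an outgoing ray. Unless negative $r$ is mentioned, we work in $r\ge0$.

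The map $f\mapsto rf$ sends radial functions in $H^\sigma(\R^3)$ into $H^\sigma(\R)$. Apply this to $c-1$ and to $\Div v=u_r+2u/r$. We find that $A\in C^1([0,T)\times\R)$, that $(rA_r)_r$ is continuous and bounded on compact time intervals, and that $A\in C^2$ for $r\ne0$. Also $r(A-1)$, $rA_r$ and $(rA_r)_r$ tend to $0$ as $|r|\to\infty$. The same map gives the embedding of $H^\sigma$ into $\cX$ stated after \eqref{Xnorm}.

For a constant $c_*>0$ define a one-form $\Omega$ by
\begin{equation}\label{Omega}
\Omega(L)=r^2(A-c_*)^2,\qquad \Omega(\uL)=-r^2(B+c_*)^2 .
\end{equation}
By \eqref{AB} and \eqref{comm} we have $\uL\,\Omega(L)-L\,\Omega(\uL)-\Omega([\uL,L])=0$, so $\Omega$ is closed. This is the conservation of energy relative to the state $(c,u)=(c_*,0)$. In coordinates,
\begin{equation}\label{Omega2}
\Omega(\p_r)=r^2\frac{(A-c_*)^2+(B+c_*)^2}{A-B},\qquad
\Omega(\p_t)=-r^2\frac{A(B+c_*)^2+B(A-c_*)^2}{A-B}.
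\end{equation}

\subsection{Transport identities}

Where $A>0$ we set
\begin{equation}\label{defs}
\begin{gathered}
\theta=\log A,\qquad y=\frac rAL\theta=\frac{2c}{A^2}(u+rA_r),\qquad z=y+2\theta,\qquad \zeta=\frac{Lz}A,\qquad Z=r\zeta,\\
H=\frac{2cu}{rA},\qquad G=\frac{2u^2}{rA}.
\end{gathered}
\end{equation}
Where the flow is subsonic we also set
\[
\bt=\log(-B),\qquad D=\theta-\bt,\qquad S=\sinh D,\qquad \gamma=\cosh D-1,
\]
\[
X=\frac rAL,\qquad Y=\frac rB\uL,\qquad \bar y=Y\bt .
\]
Thus $X$ and $Y$ act as $r\,d/dr$ along outgoing and incoming rays, $y=X\theta$, and $Z=Xz$. The signed Mach number is $u/c=\tanh(D/2)$. Moreover $H=-BS/r$ and $G=-B\gamma/r$. The reflection $r\mapsto-r$ exchanges $(\theta,y,X)$ with $(\bt,\bar y,Y)$.

\begin{lemma}\label{lem:id}
Let $r\ne0$. In a subsonic region,
\begin{gather}
Y\theta=-S,\qquad X\bt=S,\label{relax}\\
Yz=-2\gamma y,\qquad X\bar y=-2\gamma\bar y-2S,\label{zeq}\\
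YZ=(1-3\gamma)Z-2y(yS-5\gamma).\label{Zeq}
\end{gather}
Wherever $A>0$,
\begin{equation}\label{Lform}
\uL\theta=H,\qquad \uL z=2Gy,\qquad \uL\zeta=3G\zeta+\frac{2y}r(Hy-5G).
\end{equation}
If $r(t,b)$ is a family of incoming rays and $J=\p_br>0$, then wherever $A>0$,
\begin{equation}\label{Jeq}
\uL\log(JA/c)=-G .
\end{equation}
\end{lemma}

\begin{proof}
Equation \eqref{relax} is \eqref{AB}. Write $X=r\p_r+re^{-\theta}\p_t$ and $Y=r\p_r-re^{-\bt}\p_t$. Using \eqref{relax} and $S\tanh(D/2)=\gamma$ we get
\[
[Y,X]=(1-\gamma)(X-Y).
\]
Since $XD=y-S$,
\[
Yy=-(1+\gamma)(y-S)+(1-\gamma)(y+S)=-2\gamma y+2S .
\]
This and its mirror image give \eqref{zeq}. Next, $X\gamma=S(y-S)$ and $Xy=Z-2y$, so
\[
YZ=-2yS(y-S)-2\gamma(Z-2y)+(1-\gamma)(Z+2\gamma y).
\]
As $S^2=\gamma^2+2\gamma$, this is \eqref{Zeq}. The commutations are legitimate: $z$ and $Yz$ are $C^1$, so Schwarz's theorem applies in characteristic coordinates.

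Multiplying by $B/r$ gives \eqref{Lform} in subsonic regions. If the left sides of \eqref{Lform} are computed from \eqref{AB} and \eqref{comm}, both sides are polynomials in $B$ with coefficients depending on $r,A,y,\zeta$. So the sign of $B$ is irrelevant. Finally $\uL\log J=B_r$, and \eqref{Jeq} follows from \eqref{comm}.
\end{proof}

By \eqref{defs} and \eqref{Lform}, $z$ is $C^1$ across the axis, and $y,u,D=O(|r|)$ there.

\subsection{Estimates away from the center}

\begin{lemma}\label{lem:off}
Let $\delta>0$.

{\rm(i)} If $U$ is bounded on $[0,T)$ and $T<\infty$, then $\nabla U$ is bounded on $[0,T)\times\{r\ge\delta\}$.

{\rm(ii)} Suppose that $c+c^{-1}+|u|+|A_r|+|B_r|\le N$ at time $t_0$ for $r\ge\delta$. There is $\Delta t=\Delta t(N,\delta)>0$ such that the same quantity is at most $C(N,\delta)$ for $r\ge2\delta$ and $t_0\le t\le t_0+\Delta t$, as long as the solution exists. If $(A_r,B_r)(t_0)$ has modulus $\omega$ on $r\ge\delta$, then $(A_r,B_r)(t)$ has modulus $C(\omega(h)+h)$ on $r\ge2\delta$.
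\end{lemma}

\begin{proof}
Let $F=2cu/r$, so that $F_r=(AA_r-BB_r-F)/r$. By \eqref{AB} and \eqref{comm},
\[
\uL(cA_r)=cF_r+\frac{2u}r\,cA_r,\qquad L(cB_r)=-cF_r+\frac{2u}r\,cB_r .
\]
This system is linear in $(cA_r,cB_r)$. Its coefficients are bounded when $r$ is bounded below and the state stays in a compact set. We apply Gronwall's inequality in a region $r\ge r_1+K(t-t_1)$, where $K$ bounds the speeds. With $r_1=\delta/2$ and $t_1$ close to $T$, this gives (i).

In (ii), the resulting gradient bound keeps the state in a fixed compact set for a time $\Delta t$. The coefficients are then Lipschitz and the flows of $L$ and $\uL$ are bi-Lipschitz. Hence the modulus of continuity $\mu(t,h)$ of $(cA_r,cB_r)$ satisfies
\[
\mu(t,h)\le C\mu(t_0,h)+C\int_{t_0}^t\big(\mu(t',h)+h\big)dt',
\]
and Gronwall's inequality applies again.
\end{proof}

\section{Maximum principle and gradient estimates}\label{sec:max}

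For $0\le t_1<t_2<T$, let $\Delta(t_1,t_2)$ be the closed triangle bounded by the axis, the outgoing ray issuing from $(t_1,0)$, and the incoming ray ending at $(t_2,0)$. Each point of $\Delta(t_1,t_2)$ is joined to the axis, within the triangle, by an outgoing ray in its past and by an incoming ray in its future.

\begin{lemma}\label{lem:max}
Let $c_-$ and $c_+$ be the minimum and maximum of $c(t,0)$ on $[t_1,t_2]$. In $\Delta(t_1,t_2)$ the flow is subsonic, and
\[
c_-\le A\le c_+,\qquad c_-\le -B\le c_+,\qquad |y|,|\bar y|\le2\log(c_+/c_-).
\]
\end{lemma}

\begin{proof}
At a zero of $A$ with $r>0$ we have $\uL A=-B^2/(2r)<0$. So along an incoming ray $A$ can cross zero only downward. Since $A=c>0$ on the axis, $A>0$ on the whole of every incoming ray which ends on the axis. Similarly $LB=-A^2/(2r)<0$ at a zero of $B$, so $B<0$ on every outgoing ray issuing from the axis.

Let $\ve>0$, and suppose that $\max(\theta,\bt)-\ve r$ attains its maximum over the triangle at a point with $r>0$. If $\theta\ge\bt$ there, then $Y(\theta-\ve r)<0$ by \eqref{relax}. Thus $\theta-\ve r$ increases when we follow the incoming ray toward the axis, a contradiction. If $\bt\ge\theta$, we use the outgoing ray instead. So the maximum is attained on the axis. The minimum is treated in the same way, and $\ve\to0$ gives the bounds on $A$ and $B$.

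By \eqref{zeq}, $Yz=-2\gamma(z-2\theta)$ with $\gamma\ge0$, and $z=2\theta$ on the axis. Integrating outward from the axis along an incoming ray, we see that $z$ stays in $[2\log c_-,2\log c_+]$. This bounds $y=z-2\theta$. The bound on $\bar y$ follows in the same way along outgoing rays.
\end{proof}

Thus a bounded solution satisfies, in all these triangles and with one constant $M$,
\begin{equation}\label{M}
|\theta|+|\bt|+|y|+|\bar y|\le M .
\end{equation}
In view of \eqref{relax}, this implies that $|\nabla_{t,r}(\theta,\bt)|\le C(M)/r$, and that all rays have speed between $e^{-M}$ and $e^M$.

Now let $U_0\in\cE$, and write $\tau=T-t$. As $t_2\uparrow T$, the incoming rays ending at $(t_2,0)$ increase to an incoming ray $r=R(t)$, $0\le t<T$. Clearly $0<R(t)\le C\tau$. The outgoing ray from $(0,0)$ has speed at least $e^{-M}$ as long as it lies inside $r=R(t)$, so it meets this curve at a time $t_0<T$. Hence \eqref{M} holds in the cone $\{t_0\le t<T,\ r\le R(t)\}$, and $R(t)\sim\tau$ on $[0,T)$.

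On $[0,t_0]$ the solution is $C^2$ near $r=R(t)$, and $A>0$ on this ray by the first part of the proof of Lemma \ref{lem:max}. So there is $\kappa_0>0$ such that
\begin{equation}\label{Gbound}
A\sim1,\qquad 0\le G\le\frac C\tau,\qquad |G_r|\le\frac C{\tau^2}
\qquad\text{for }0\le t<T,\quad 0\le R(t)-r\le\kappa_0\tau .
\end{equation}
We define the \emph{blue shift} by
\[
\Gamma(t)=\int_0^tG(t',R(t'))\,dt' .
\]
It is comparable to the integral in \eqref{rate}.

\section{Estimates near the center}\label{sec:center}

The first lemma is a small data result. It is stated on the whole line, so that it covers the reflection of waves at the center.

\begin{lemma}\label{lem:mod}
There is an absolute constant $\ve_*>0$ with the following property. Let $\omega$ be a modulus with
$\int_0^{2R_1}\omega^2\,dh/h\le\ve_*$. Suppose that at time $t_1$ we have $A>0$ on $[-R_1,R_1]$, and that $z$ has modulus $\omega$ there. Let $R_1(t)$ be the incoming ray from $(t_1,R_1)$. Then in $\{t_1\le t<T,\ |r|\le R_1(t)\}$,
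\begin{equation}\label{modbd}
A>0,\qquad|\theta-\theta(t_1,0)|\le1,\qquad |y|+|D|+|r\theta_r|\le C\omega(|r|).
\end{equation}
At each time $z$, $\theta$ and $r\theta_r$ have modulus $C\omega$ in this region. The distance between two incoming rays changes by a factor of at most $2$.
\end{lemma}

\begin{proof}
By scaling time we may assume $\theta(t_1,0)=0$. By concavity, $\omega(2R_1)^2\le2\ve_*$.

{\bf Step 1. Estimates at a fixed time.}
Suppose that $A>0$ on a symmetric interval of length at most $2R_1$, and that $z$ has modulus $4\omega$ there. Put $e=\theta-\theta(t,0)$ and $\tilde z=z-z(t,0)$, so that $y=\tilde z-2e$. Let the subscripts $\pm$ denote even and odd parts in $r$; then $D=2e_-$. With $m=\tanh(D/2)$, formula \eqref{defs} reads
\begin{equation}\label{rtheta}
2r\theta_r=(1+m)y-\frac{2m}{1+m}=y-D+Q,
\end{equation}
where $|Q|\le C|D|(|y|+|D|)$ when $|D|\le1$. Hence
\[
r\p_re_++e_+=\tfrac12(\tilde z+Q)_+,\qquad r\p_re_-+2e_-=\tfrac12(\tilde z+Q)_- .
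\]
Integrating from $r=0$, we see that $n(r)=\sup_{|r'|\le r}|e|$ satisfies $n\le4\omega+C(\omega+n)^2$ as long as $n\le\frac12$. By continuity in $r$, $n\le8\omega$. So $|y|+|D|+|r\theta_r|\le C\omega(|r|)$.

For $h=|r-r'|\le|r|/2$ it follows that
$|\theta(r)-\theta(r')|\le C\omega(|r|)h/|r|\le C\omega(h)$. For $h\ge|r|/2$ the same bound follows from $n\le8\omega$. Thus $\theta$, $D$, $y$ and $r\theta_r$ have modulus $C\omega$.

{\bf Step 2. Propagation.}
Assume that on a time interval starting at $t_1$ we have $A>0$, $|\theta|\le1$, and that $z$ has modulus $4\omega$. Incoming rays, continued through the axis, stay in the region when traced backward, and have speed $\sim1$. By Step 1, $|G|\le C\omega(|r|)^2/|r|$. Hence $\int|G|\,dt\le C\ve_*$ along each of them. Since $A/c=1+m$ is close to $1$, \eqref{Jeq} shows that distances between them change by a factor of at most $2$.

Take two such rays $r_1(t)$, $r_2(t)$ at initial distance $h$. While $|r_1|\ge4h$, Step 1 gives
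\[
\big|(Gy)(t,r_1)-(Gy)(t,r_2)\big|\le C\,\frac{\omega(|r_1|)^2}{|r_1|}\,\omega(h).
\]
While $|r_1|\le4h$, the integral of $|Gy|$ along either ray is at most
$C\int_0^{\min(6h,R_1)}\omega^3\,dr/r\le C\ve_*\omega(h)$. By $\uL z=2Gy$,
\[
|z(t,r_1)-z(t,r_2)|\le(1+C\ve_*)\omega(h)\le3\omega(|r_1-r_2|).
\]
In the same way $|z|\le C\omega(R_1)$, and hence $|\theta|\le\frac12$. The assumptions are improved. Since $z\in C^1$ and $\omega(h)\ge kh$ for $h\le 2R_1$, a continuity argument completes the proof.
\end{proof}

Next we record three consequences of Lemma \ref{lem:id} in a subsonic region with $r\ge0$. If $|D|\le\frac14$ on an incoming ray between the radii $r<r_1$, then $3\gamma\le\frac14$ there, and \eqref{Zeq} gives
\begin{equation}\label{E1}
|Z(r)|\le\Big(\frac r{r_1}\Big)^{3/4}|Z(r_1)|+C\int_r^{r_1}\Big(\frac r{r'}\Big)^{3/4}|y|\,|D|\,(|y|+|D|)\,\frac{dr'}{r'} .
\end{equation}
On an outgoing ray we have $X(r^2y)=r^2Z$ and $XD=y-\sinh D$. So for $0\le r_0<r$,
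\begin{equation}\label{E2}
|y(r)|\le\frac{r_0^2}{r^2}|y(r_0)|+\frac1{r^2}\int_{r_0}^rr'|Z|\,dr',\qquad
|D(r)|\le\frac{r_0}r|D(r_0)|+\frac1r\int_{r_0}^r|y|\,dr' .
\end{equation}

\begin{lemma}\label{lem:holder}
For each $M$ there is $\ve_0(M)>0$ with the following property. Let $r=R_1(t)$ be an incoming ray, and let $\cO=\{-2\le t\le t_1,\ 0\le r\le R_1(t)\}$ with $-1\le t_1\le0$. Suppose that a classical solution satisfies \eqref{M}, $|Z|\le M$ and $|D|\le\ve_0$ in $\cO$. Then
\[
|y|+|\bar y|+|D|\le C(M)\,r^{1/2}\qquad\text{in }\cO\cap\{t\ge-1\}.
\]
\end{lemma}

\begin{proof}
Let $d=t+2$, $\kappa=e^{-M}/4$ and $\Theta=\sup_{\cO}(d/r)^{1/2}|y|$. This is finite because $y=O(r)$. Consider a point of $\cO$ with $r\le\kappa d$. Follow its outgoing ray back to the axis. From each point of that ray, follow the incoming ray back to the radius $\kappa d$. All the points so reached lie in $\cO$, at times when $t+2\ge d/2$.

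By \eqref{E1}, at radius $r'$ on the outgoing ray we have $|Z|\le C(1+\ve_0\Theta)(r'/d)^{1/2}$. By \eqref{E2} with $r_0=0$, we get $|y|\le C(1+\ve_0\Theta)(r/d)^{1/2}$ at the original point. For $r\ge\kappa d$ this bound follows from \eqref{M}. Thus $\Theta\le C+C\ve_0\Theta$, and $\Theta\le C$ if $\ve_0$ is small.

The bounds on $D$ and $\bar y$ for $r\le\kappa$ follow by integrating from the axis, using \eqref{E2} and \eqref{zeq}. For $r\ge\kappa$ they follow from \eqref{M}.
\end{proof}

\section{A Liouville theorem and the absence of concentration}\label{sec:liou}

The decay hypothesis in the next lemma expresses that no waves come in from infinity.

\begin{lemma}\label{lem:liou}
Let $(\theta,\bt)$ be a locally Lipschitz solution of \eqref{relax} on $\R\times(0,\infty)$, with
$|\theta|+|\bt|+r|\nabla_{t,r}(\theta,\bt)|\le C$. Suppose that for $r\ge3$ the function $z=X\theta+2\theta$ is Lipschitz along every outgoing ray, with $|Xz|\le Cr^{-7/2}$. Then $\theta$ and $\bt$ are equal to the same constant.
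\end{lemma}

\begin{proof}
{\bf Step 1. Asymptotics.}
Label the outgoing rays by the time $a$ at which they cross $r=3$, and write them as $t=t(a,r)$. Integrating the hypothesis twice and using \eqref{E2}, we obtain, uniformly in $a$,
\[
\theta=\theta_\infty(a)+f(a)r^{-2}+O(r^{-7/2}),\qquad y=O(r^{-2}),\qquad D=O(r^{-1}),
\]
with $f$ bounded. From $X\theta=y$ and $Y\theta=-S$ we have, almost everywhere,
\begin{equation}\label{thetat}
|\theta_t|\le C(|y|+|D|)/r\le Cr^{-2}.
\end{equation}
Since $\p_rt(a,r)=e^{-\theta}$, the maps $a\mapsto t(a,r)$ are bi-Lipschitz, uniformly for $r\ge3$. Then \eqref{thetat} shows that $\theta_\infty$ is independent of $a$. After scaling time, $\theta_\infty=0$, and so $|t(a,r)-a-r|\le C$.

Now $X\bt=\theta-\bt+O(r^{-3})$, which integrates to
\begin{equation}\label{asym}
\bt=g(a)r^{-1}-f(a)r^{-2}+O(r^{-3}),\qquad D=-g(a)r^{-1}+2f(a)r^{-2}+O(r^{-3}).
\end{equation}
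The function $g$ is bounded. It is Lipschitz because $|\bt_t|\le C/r$. Inserting \eqref{asym} in \eqref{thetat} and letting $r\to\infty$ gives
\begin{equation}\label{fslow}
|f(a)-f(a')|\le C|a-a'|\sup_{[a,a']}|g| .
\end{equation}

{\bf Step 2. $g(a)\to0$ as $a\to-\infty$.}
Take $c_*=1$ in \eqref{Omega}. Let $E(a)=\int r^2(A-1)^2dt$ be the integral of $\Omega$ over the whole ray $a$. Its integrand is $O(\min(r^2,r^{-2}))$, so $E$ is bounded. By \eqref{Omega2} and \eqref{asym}, $\Omega(\p_t)$ tends to $0$ as $r\to0$, and to $-g^2/2$ as $r\to\infty$. Stokes' formula between two rays gives
\[
E(a_1)-E(a_2)\ge k\int_{a_1}^{a_2}g^2\,da\qquad(a_1<a_2).
\]
Hence $E$ is nonincreasing and $g\in L^2(\R)$. As $g$ is Lipschitz, it tends to $0$ at $-\infty$.

{\bf Step 3. $f(a)\to0$ as $a\to-\infty$.}
The density is bounded. So conservation of mass gives $|\int r^2\rho u\,dt|\le Cr^3$ at fixed $r$, over any time interval. On the other hand,
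\[
r^2\rho u=r^2\tanh(D/2)=f-\tfrac12gr+O(r^{-1}).
\]
Integrate this between the rays $a$ and $a+W$, and let $a\to-\infty$. By Step 2 and \eqref{fslow},
\[
\limsup_{a\to-\infty}|f(a)|\le Cr^{-1}+Cr^3/W .
\]
Now let $W\to\infty$ and then $r\to\infty$.

{\bf Step 4. Conclusion.}
Put $\mu(r)=\limsup_{t\to-\infty}|\theta(t,r)|+\limsup_{t\to-\infty}|\bt(t,r)|$. By Steps 1--3, $\mu(r)=O(r^{-3})$. Integrating \eqref{relax} along rays and using Fatou's lemma, we get
\[
\mu(r)\le\mu(r_1)+2\int_r^{r_1}\sinh\mu(r')\,\frac{dr'}{r'}\qquad(0<r<r_1).
\]
For large $r$ we have $\sinh\mu\le\frac54\mu$. So $\mu(r)\le(r_1/r)^{5/2}\mu(r_1)$, which tends to $0$ as $r_1\to\infty$. Thus $\mu$ vanishes for large $r$. Since $\mu$ is bounded, Gronwall's inequality shows that it vanishes for all $r>0$.

By dominated convergence $E(a)\to0$ as $a\to-\infty$. As $E\ge0$ is nonincreasing, $E\equiv0$. Hence $\theta\equiv0$, and $\bt\equiv0$ by \eqref{relax}.
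\end{proof}

\begin{proposition}\label{prop:noconc}
Let $\cO$ be a relatively open subset of $\{r\ge0\}$. Let $U_j$ be classical solutions which are subsonic and satisfy \eqref{M} in $\cO$, with $M$ independent of $j$. Suppose that for every $\delta>0$,
\[
\lim_{j\to\infty}\ \sup_{\cO\cap\{r\ge\delta\}}|D_j|=0,\qquad
\limsup_{j\to\infty}\ \sup_{\cO\cap\{r\ge\delta\}}|Z_j|<\infty .
\]
Then $D_j\to0$ uniformly on compact subsets of $\cO$.
\end{proposition}

\begin{proof}
Suppose not. After passing to a subsequence, there are $\ve>0$ and points $(t_j^0,r_j^0)\to(t_*,0)\in\cO$ at which $|D_j|\ge\ve$. We may take $\ve$ as small as we wish in terms of $M$. Choose $Q=[t_*-d,t_*+d]\times[0,r_1]\subset\cO$ with $r_1\le e^{-M}d/2$.

{\bf Step 1. Choice of the scale.}
The sets $\mathcal B_j=Q\cap\{|D_j|\ge\ve\}$ are compact and miss the axis, and $\delta_j=\max_{\mathcal B_j}r\to0$. Let $N_j=\delta_j^{-1/2}$, and let $(t_j,r_j)$ maximize $r-|t-t_j^0|/(2N_j)$ on $\mathcal B_j$. Then $|t_j-t_j^0|\le2N_j\delta_j\to0$. Moreover $r\le r_j+|t-t_j|/(2N_j)$ on $\mathcal B_j$. Hence
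\begin{equation}\label{good}
|D_j|<\ve\qquad\text{on }Q\cap\{r>2r_j,\ |t-t_j|\le N_jr\}.
\end{equation}
From now on we use the variables $((t-t_j)/r_j,\,r/r_j)$, without changing notation. The bound \eqref{M} is unchanged, and $|D_j(0,1)|\ge\ve$. A subsequence converges locally uniformly on $\R\times(0,\infty)$ to a solution of \eqref{relax}, which satisfies the first hypothesis of Lemma \ref{lem:liou} and has $|D(0,1)|\ge\ve$.

{\bf Step 2. Decay of the limit.}
For $r\ge3$ define
\[
\hat y(r)=\sup_{K>0}\ \limsup_{j\to\infty}\ \sup_{|t|\le K}|y_j(t,r)|,
\]
and define $\hat D$ and $\hat Z$ in the same way. Let $|t|\le K$ and $r\ge3$. For large $j$ the incoming ray through $(t,r)$, traced backward, stays in the region \eqref{good} until it reaches the radius $r_1/r_j$. There $Z_j$ is bounded, and $r_1/r_j\to\infty$. So \eqref{E1}, \eqref{E2} and Fatou's lemma give
\begin{equation}\label{hat}
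\begin{gathered}
\hat Z(r)\le C\int_r^\infty\Big(\frac r{r'}\Big)^{3/4}\hat y\,\hat D\,(\hat y+\hat D)\,\frac{dr'}{r'},\\
\hat y(r)\le\frac C{r^2}+\frac1{r^2}\int_3^rr'\hat Z\,dr',\qquad
\hat D(r)\le\frac Cr+\frac1r\int_3^r\hat y\,dr' .
\end{gathered}
\end{equation}
Here $C=C(M)$, $\hat y\le M$ and $\hat D\le\ve$.

If $\hat y\le\beta_0+\beta_1r^{-3/2}$, the first two inequalities yield
$\hat y\le Cr^{-2}+C\ve(\beta_0+\beta_1r^{-3/2})$. We iterate this from $(\beta_0,\beta_1)=(M,0)$. For small $\ve$ we obtain $\hat y\le Cr^{-3/2}$. Then \eqref{hat} gives $\hat D\le Cr^{-1}$, and next $\hat Z\le Cr^{-7/2}$.

Each outgoing ray of the limit is a locally uniform limit of outgoing rays of the $U_j$. So the limit satisfies the second hypothesis of Lemma \ref{lem:liou}. It is therefore constant with $D\equiv0$, which contradicts $|D(0,1)|\ge\ve$.
\end{proof}

\section{Lower bound for the blue shift}\label{sec:blue}

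\begin{proposition}\label{prop:blue}
If $U_0\in\cE$, then $\displaystyle\liminf_{t\to T}\Gamma(t)/|\log(T-t)|>0$.
\end{proposition}

\begin{proof}
We assume that the lower limit is $0$, and show that $\nabla U$ is bounded. We use the notation of Section \ref{sec:max}. Constants depend only on $U$.

{\bf Step 1. Choice of the scales.}
For each $j\ge2$, the function $\Gamma(t)+j^{-2}\log\tau$ is unbounded below. So there are times $t_j'$, arbitrarily close to $T$, at which it is no larger than at any earlier time. Define $t_j$ by $\tau_j:=T-t_j=e^j(T-t_j')$. We choose $t_j'$ so that $t_j>t_0$ and $t_j\to T$. Since $\Gamma$ is nondecreasing,
\begin{equation}\label{pliss}
\Gamma(t_j')-\Gamma(t_j)\le\frac1j,\qquad
\Gamma(t_j)-\Gamma(t)\le1+\frac14\log\frac\tau{\tau_j}\quad(0\le t\le t_j).
\end{equation}

{\bf Step 2. The incoming wave is regular at time $t_j$.}
We claim that for some $\kappa>0$ independent of $j$,
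\begin{equation}\label{Zslab}
|Z(t_j,r)|\le C\qquad\text{for }0\le R(t_j)-r\le\kappa\tau_j .
\end{equation}
Trace the incoming rays through this segment backward, and let $h(t)$ be the width of the strip they fill. Assume that on $[t,t_j]$ we have $h\le\kappa_0\tau$, and that along each of these rays
$\int_t^{t_j}|G-G(\cdot,R(\cdot))|\,dt'\le1$.

By \eqref{Jeq} and \eqref{pliss}, $h\le C\kappa\tau_j(\tau/\tau_j)^{1/4}$. By \eqref{Gbound}, the integral above is then at most $C\int h\tau^{-2}dt'\le C\kappa$. For small $\kappa$ both assumptions are improved, so they hold down to $t=t_0$.

Along each ray we therefore have $\int_t^{t_j}G\le2+\frac14\log(\tau/\tau_j)$. The function $\zeta$ is bounded on the strip at time $t_0$, and $\uL\zeta=3G\zeta+O(\tau^{-2})$ by \eqref{Lform}. Thus
\[
|\zeta(t_j,r)|\le C\tau_j^{-3/4}+C\int_{\tau_j}^\infty\Big(\frac\tau{\tau_j}\Big)^{3/4}\frac{d\tau}{\tau^2}\le\frac C{\tau_j},
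\]
which proves \eqref{Zslab}.

{\bf Step 3. The Mach number is small away from the axis.}
Let $K\ge5$ be a constant to be fixed. Translate $T$ to $0$ and rescale so that $t_j$ becomes $-K$. This gives solutions $U_j$ which satisfy \eqref{M} in cones $\{-K\le t<0,\ r\le R_j(t)\}$, where $R_j(t)\sim|t|$.

By \eqref{pliss}, $\int u_j^2\,dt\to0$ along $r=R_j(t)$ on compact subintervals of $[-K,0)$. As the $u_j$ are uniformly Lipschitz there, $u_j\to0$ locally uniformly along this ray. Let $c_j$ be the value of $A_j$ on the ray at $t=-K$. By \eqref{AB}, $A_j-c_j\to0$ and $B_j+c_j\to0$ locally uniformly along the ray.

Apply Stokes' formula to $\Omega$, with $c_*=c_j$, in the cone between the times $t$ and $t'>t$. Let $j\to\infty$ and then $t'\to0$. We get
\[
\int_0^{R_j(t)}r^2\big[(A_j-c_j)^2+(B_j+c_j)^2\big]dr\to0,
\]
uniformly for $t\in[-K,0)$. Together with $|\nabla U_j|\le C/r$, this shows that
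\begin{equation}\label{away}
A_j-c_j\to0,\quad B_j+c_j\to0,\quad D_j\to0\qquad\text{uniformly on $\{r\ge\delta\}$, for each }\delta>0 .
\end{equation}

{\bf Step 4. The Mach number is small up to the axis.}
Consider the incoming ray through a point of the cone with $t\ge-4$. For $t\le-5$ it lies in $r\ge e^{-M}$, and at $t=-5$ its distance from $R_j$ is at most $R_j(-5)\le C$. By \eqref{away}, its distance from $R_j$ at $t=-K$ is at most $C+1$ for large $j$. Fix $K$ with $\kappa K\ge C+1$. Then all these rays pass through the segment in \eqref{Zslab}.

By \eqref{E1} and \eqref{away}, $|Z_j|\le C$ on $\{t\ge-4,\ r\ge\delta\}$ for each $\delta>0$ and large $j$. Let $\ve\in(0,\frac12)$. Proposition \ref{prop:noconc}, applied in a neighborhood of each point of the axis, shows that $D_j\to0$ uniformly on the part of the cone where $-3\le t\le-\ve$.

Using \eqref{E1} once more, we get $|Z_j|\le C$ on the whole cone for $-2\le t\le-\ve$. Lemma \ref{lem:holder} now yields
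\begin{equation}\label{half}
|y_j|+|D_j|\le C|r|^{1/2}\qquad\text{for }-1\le t\le-\ve,\quad|r|\le R_j(t).
\end{equation}
Negative $r$ is included here, since $y(t,-r)=\bar y(t,r)$. The constant $C$ does not depend on $\ve$, provided that $j$ is large in terms of $\ve$.

{\bf Step 5. Continuation.}
Let $\ve$ be small. The incoming rays through the segment $\{t=-\ve,\ |r|\le R_j(-\ve)\}$ lie in $r\ge k$ at time $-1$, and there $|\zeta_j|\le C$. By \eqref{Lform} and \eqref{half},
\[
|\uL\zeta_j|\le C|\zeta_j|+C|r|^{-1/2},\qquad|\uL z_j|\le C .
\]
Since $\zeta_j$ is continuous across the axis, $|\zeta_j|\le C$ on the segment. Hence $|\p_rz_j|\le C$ there. The segment has length at most $C\ve$.

Fix $\ve$ small and then $j$ large. By continuity, Lemma \ref{lem:mod} applies with $\omega(h)=2Ch$ on a slightly longer segment. It bounds $\theta_r$ in a cone whose boundary keeps a positive distance from $r=R_j(t)$ for all $t<0$. So $\nabla U$ is bounded near $(T,0)$. By Lemma \ref{lem:off}(i) it is bounded on $[0,T)\times\R^3$, which contradicts the maximality of $T$.
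\end{proof}

\section{Instability of bounded singularities}\label{sec:inst}

Let $U_0\in\cE$, and put $\Lambda(t)=e^{-\Gamma(t)}$ for $t\ge0$ and $\Lambda(t)=1$ for $t<0$. Fix $\chi\in C_0^\infty((0,1))$ with $0\le\chi\le1$ and $\chi(\frac12)=1$. Given $K$, $\ve$ and $\tau_1$, set
\begin{equation}\label{param}
\delta=\ve\tau_1,\qquad\eta=K\tau_1\Lambda(T-\tau_1),\qquad T'=T-\frac{\tau_1}2,\qquad r_\delta=R(0)-\delta .
\end{equation}
Define the perturbed data $U_0'$ for $r\ge0$ by
\begin{equation}\label{pert}
A_0'=A_0+\eta\,\chi\Big(\frac{r-r_\delta}\delta\Big),\qquad B_0'=B_0 .
\end{equation}

\begin{proposition}\label{prop:inst}
There are $K,\ve>0$ such that the following holds for all small $\tau_1$. The incoming ray of $U$ from $(0,r_\delta)$ stays in $r\ge k\tau_1$ up to time $T'$. Moreover, there is $\nu>0$ such that no solution $V$ which is classical on $[0,T']$ has both of the following properties.

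{\rm(a)} The initial values of $A$ and $B$ for $V$ differ from $A_0'$ and $B_0'$ by at most $\nu$.

{\rm(b)} On the incoming ray of $V$ from $(0,r_\delta)$, the values of $r$ and $B$ at each time $t\le T'$ differ by at most $\nu$ from their values on the corresponding ray of $U$.
\end{proposition}

\begin{proof}
{\bf Step 1. Characteristic coordinates.}
For a classical solution, let $b\in[0,\delta]$ label the incoming ray from $(0,r_\delta+b)$. Let $a\ge0$ label the outgoing ray which crosses the ray $b=0$ at time $a$. Let $a\in[-\delta,0]$ label the outgoing ray from $(0,r_\delta-a)$. We work in
\[
\mathcal Q=\{0\le b\le\delta,\ -b\le a\le a_1\},\qquad a_1=T-\tau_1,
\]
and in this proof $\tau=T-a$.

We have $\p_a=t_a\uL$ and $\p_b=t_bL$, with $t_a,t_b>0$. Since these fields commute, \eqref{comm} gives $\uL\log t_b=L\log t_a=-2u/r$. Put
\[
\psi=\sqrt{t_b}\,\binom1A,\qquad\bar\psi=\sqrt{t_a}\,\binom1B,\qquad
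N(\psi)=\begin{pmatrix}\psi_1\psi_2&\psi_1^2\\ \psi_2^2&\psi_1\psi_2\end{pmatrix}.
\]
These are square roots of null tangent vectors, as in the Weierstrass representation of minimal surfaces. System \eqref{AB} becomes
\begin{equation}\label{spin}
\p_a\psi=-\frac{N(\bar\psi)}{2r}\psi,\qquad
\p_b\bar\psi=-\frac{N(\psi)}{2r}\bar\psi,\qquad
r_b=\psi_1\psi_2,\qquad r_a=\bar\psi_1\bar\psi_2 .
\end{equation}
On the initial curve $a=-b$ we have $r=r_\delta+b$ and $\psi_1=\bar\psi_1=(2c)^{-1/2}$. On $b=0$, $a>0$, we have $t=a$ and $\bar\psi_1=1$. The function $\bar\psi$ may jump across $a=0$, while $\psi$ is continuous. Indeed $\psi_1^2=J/(2c)$, where $J$ is the derivative of $r$ with respect to $b$ at fixed $t$. The contradiction will come from the constraint $\psi_1>0$.

{\bf Step 2. The unperturbed solution.}
We mark quantities belonging to $U$ by $\circ$. The ray $b=\delta$ is $r=R(t)$. Since $G\ge0$, formulas \eqref{Jeq} and \eqref{Gbound} and a continuity argument show that the strip $0\le b\le\delta$ has width at most $C\delta$ up to time $T'$, if $\ve$ is small. This proves the first assertion of the proposition. It also shows that outgoing rays cross the strip in time at most $C\delta$.

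By \eqref{Gbound}, along each incoming ray of the strip $\int_0^tG$ differs from $\Gamma(t)$ by at most $C\int\delta\,(T-t')^{-2}dt'\le C\ve$. Therefore on $\mathcal Q$, with $\Lambda=\Lambda(a)$,
\begin{equation}\label{back}
r^\circ\sim\tau,\qquad\psi_1^\circ\sim|\psi^\circ|\sim\Lambda^{1/2},\qquad\bar\psi_1^\circ\sim|\bar\psi^\circ|\sim1 .
\end{equation}
Note that $\Lambda\le1$ and $\tau\Lambda$ are nonincreasing. So $\eta/(\tau\Lambda)\le K$ on $\mathcal Q$.

{\bf Step 3. The difference of the two solutions.}
Suppose that $V$ satisfies (a) and (b). We compare it with $U$ at equal values of $(a,b)$. We make the bootstrap assumption that on $\mathcal Q\cap\{a\le a'\}$ the coordinates of $V$ are defined, with $t\le T'$ and $r\ge r^\circ/2$, and that
\begin{equation}\label{boot}
|\psi-\psi^\circ|\le C_1\frac\eta{\tau\Lambda^{1/2}} .
\end{equation}
Below, $C$ and $k$ depend only on $U$, while $C'$ may also depend on $C_1$ and $K$. The parameters are chosen in the order $C_1,K,\ve,\tau_1,\nu$.

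By \eqref{back} and \eqref{boot}, $|\psi|\le C'\Lambda^{1/2}$ and $|N(\psi)-N(\psi^\circ)|\le C'\eta/\tau$. We integrate $t_b=\psi_1^2$ and the second and third equations of \eqref{spin} in $b$, over a length at most $\delta\le\ve\tau$. For small $\nu$ this gives
\[
t\le a+C'\delta,\qquad|r-r^\circ|\le C'\frac{\delta\eta}\tau,\qquad
|\bar\psi-\bar\psi^\circ|\le
\begin{cases}C'\delta\eta\,\tau^{-2},&a>0,\\ C'\eta,&a<0.\end{cases}
\]
For small $\ve$ the assumptions on $t$ and $r$ are thereby improved. Furthermore,
\[
\p_a\psi=-\frac{N(\bar\psi^\circ)}{2r^\circ}\psi+F,\qquad
|F|\le\begin{cases}C'\Lambda^{1/2}\delta\eta\,\tau^{-3},&a>0,\\ C'\eta,&a<0.\end{cases}
\]

Put $W=\psi_1^\circ\psi_2-\psi_2^\circ\psi_1$ and $\lambda=\psi_1/\psi_1^\circ$, so that $\psi=\lambda\psi^\circ+(0,W/\psi_1^\circ)^{\rm T}$. The trace of $N(\bar\psi^\circ)$ is $2r_a^\circ$, and $\psi^\circ$ solves the equation with $F=0$. Hence
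\begin{equation}\label{Wl}
\p_a(r^\circ W)=r^\circ(\psi_1^\circ F_2-\psi_2^\circ F_1),\qquad
\p_a\lambda=-\frac{(\bar\psi_1^\circ)^2\,W}{2r^\circ(\psi_1^\circ)^2}+\frac{F_1}{\psi_1^\circ}.
\end{equation}
On the initial curve, $W=\psi_1^\circ\psi_1(\eta\chi(b/\delta)+O(\nu))$ and $|\lambda-1|\le C\eta$.

The integral in $a$ of the right side of the first equation is at most $C'\ve\eta$ in absolute value. So for small $\ve$,
\begin{equation}\label{Wbd}
|W|\le C\eta/\tau\quad\text{everywhere},\qquad W\ge k\eta/\tau\quad\text{on }b=\delta/2 .
\end{equation}
In the second equation, $\int|F_1|/\psi_1^\circ\,da\le C'\ve\eta/\tau$. Also $\int\tau^{-2}\Lambda^{-1}da\le(\tau\Lambda)^{-1}$. Thus $|\lambda-1|\le C\eta/(\tau\Lambda)$, and
\[
|\psi-\psi^\circ|\le C\frac\eta{\tau\Lambda^{1/2}} .
\]
With $C_1=2C$ this improves \eqref{boot}. So all these estimates hold on the whole of $\mathcal Q$.

{\bf Step 4. The contradiction.}
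By \eqref{Gbound}, $\Lambda(a)\le C\Lambda(a_1)$ when $\tau_1\le\tau\le2\tau_1$. On the ray $b=\delta/2$, \eqref{Wl} and \eqref{Wbd} give
\[
\lambda\Big(a_1,\frac\delta2\Big)\le1+C\eta+C'\ve\frac\eta{\tau_1}-k\int_{a_1-\tau_1}^{a_1}\frac{\eta\,da}{\tau^2\Lambda}
\le1+C\eta+C'\ve K-kK .
\]
Choose $K$ with $kK\ge4$, then $\ve$ with $C'\ve K\le1$, and then $\tau_1$ so small that $C\eta\le1$. We get $\lambda<0$, which contradicts $\psi_1>0$.
\end{proof}

\section{Stability in $\cX$}\label{sec:stab}

\begin{proposition}\label{prop:stab}
Let $U$ be classical on $[0,T']$, and let $U_0^j\to U_0$ in $(\cD,\cX)$. Then for large $j$ the solution $U^j$ is classical on $[0,T']$, and $U^j\to U$ uniformly on $[0,T']\times\R^3$.
\end{proposition}

\begin{proof}
It is enough to prove this along a subsequence of any given subsequence. So we may assume $\sum_j\|A_0^j-A_0\|_{\cX}<\infty$. Sum the moduli of continuity and take the least concave majorant, which costs at most a factor $2$. This shows that the functions $(rA_0^j)'$ share a square-Dini modulus.

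Let $\varrho=r/\sqrt{1+r^2}$. We say that $P(t_1)$ holds if:
\begin{itemize}
\item[(1)] for large $j$, $U^j$ is classical on $[0,t_1]$, and $A^j\to A$ uniformly on $[0,t_1]\times\R$;
\item[(2)] for large $j$, the functions $\p_r(\varrho A^j)(t_1)$ share a square-Dini modulus $\omega$, which we take with $\omega(h)\ge h$.
\end{itemize}
We have just seen that $P(0)$ holds. We show that $P(t_1)$ implies $P(t_2)$ for $t_2=\min(t_1+\Delta t,T')$, where $\Delta t>0$ depends only on $U$. Finitely many such steps prove the proposition.

By interpolation, $P(t_1)$ implies that $\p_r(\varrho A^j)(t_1)\to\p_r(\varrho A)(t_1)$ uniformly. Choose $R_1>0$ and $N$, depending only on $U$, such that $A\ge k$ and $|z_r|\le N$ for $|r|\le R_1$ and $t\le T'$, and $2N^2R_1^2<\ve_*$.

The function $A^j$ is the average of $(rA^j)'$ over $[0,r]$. So by \eqref{defs}, $z^j(t_1)$ has modulus $C\omega$ on $[-R_1,R_1]$ and converges uniformly to $z(t_1)$ there. It therefore has the modulus
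\[
\omega_j(h)=\min\{C\omega(h),\,Nh+\nu_j\},\qquad\text{where }0<\nu_j\to0 .
\]
By dominated convergence, $\limsup_j\int_0^{2R_1}\omega_j^2\,dh/h\le2N^2R_1^2$. So Lemma \ref{lem:mod} applies to $U^j$ for large $j$. For a time $\Delta t$ depending only on $U$, its conclusions hold on $|r|\le R_1/2$.

On $r\ge R_1/8$, the hypotheses of Lemma \ref{lem:off}(ii) hold with a constant depending only on $U$. We decrease $\Delta t$ accordingly. Then, as long as $U^j$ exists in $[t_1,t_2]$, it takes values in a fixed compact set of states. Also $\p_r(\varrho A^j)$ has modulus $C\omega$, and $|u^j|\le C\omega(r)$ near the axis.

If the lifespan of $U^j$ were at most $t_2$, then $U_0^j\in\cE$. But $u^j\to0$ at the singular point, and this contradicts Proposition \ref{prop:blue}. So $U^j$ is classical on $[0,t_2]$.

Finally we use the relative entropy inequality \cite[Chapter V]{Daf}. For two solutions with values in a compact set of states, it bounds the $L^2$ norm of their difference on a ball by the same norm on a larger ball at an earlier time. The constant involves the Lipschitz norm of only one of them, here $U$. Hence $U^j\to U$ in $L^2$ on unit balls, uniformly in the center of the ball and in $t\in[t_1,t_2]$. The $U^j$ are equicontinuous in $x$, so the convergence is uniform. This proves $P(t_2)$.
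\end{proof}

\section{Proofs of Theorems \ref{thm1}--\ref{thm3}}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm2}}

The gradient bound away from the center is Lemma \ref{lem:off}(i). The curve $R(t)$ and the bounds in the cone were obtained in Section \ref{sec:max}, and \eqref{rate} is Proposition \ref{prop:blue}. By \eqref{rate}, $u(t,R(t))$ does not tend to $0$. Since $v(t,0)=0$, the velocity has no limit at $(T,0)$.

Suppose that $\rho(t,0)$ had a limit. Apply Lemma \ref{lem:max} in $\Delta(t_1,t_2)$, and let $t_2\to T$ and then $t_1\to T$. This gives $u(t,R(t))\to0$, a contradiction. \qed

\subsection{Proof of Theorem \ref{thm1}}

Let $U_0\in\cE$. By Proposition \ref{prop:blue} there is $\alpha\in(0,1)$ with $\Lambda(t)\le C(T-t)^{2\alpha}$. Fix $K$ and $\ve$ as in Proposition \ref{prop:inst}. The perturbation \eqref{pert} adds $\frac12\eta\chi$ to both $c$ and $u$, in a shell of thickness $\delta$ and radius close to $R(0)>0$. Its norm in $H^{3/2+\alpha}(\R^3)$ is at most
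\[
C\eta\,\delta^{-1-\alpha}\le C\,\Lambda(T-\tau_1)\,\tau_1^{-\alpha}\le C\tau_1^\alpha .
\]
We let $U_0^n$ be the data $U_0'$ for a sequence $\tau_1\to0$. Then $U_0^n\to U_0$ in $H^{3/2+\alpha}$, and hence in $\cX$.

Fix one such $U_0'$, and let $V_0^j\to U_0'$ in $(\cD,\cX)$. It suffices to show that the solutions $V^j$ have the stated properties for large $j$. In the variables $(c,u)$ put
\[
\tilde V_0^j=V_0^j-U_0'+U_0 .
\]
These data belong to $\cD$ for large $j$, converge to $U_0$ in $\cX$, and agree with $V_0^j$ on $r\le r_\delta$. By Proposition \ref{prop:stab}, $\tilde V^j$ is classical on $[0,T']$ and converges uniformly to $U$. So its incoming ray from $(0,r_\delta)$ converges uniformly to that of $U$. By uniqueness in the domain of dependence, $V^j=\tilde V^j$ on and inside this ray, for as long as $V^j$ exists.

If $V^j$ were classical on $[0,T']$, it would satisfy (a) and (b) of Proposition \ref{prop:inst} for large $j$. Therefore its lifespan $T_j$ is at most $T'<T$. Up to time $T_j$ it coincides with the classical solution $\tilde V^j$ on $r\le k\tau_1$.

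Suppose that $\rho+|v|$ were bounded for $V^j$. Then $u/r$ would be bounded everywhere, and \eqref{AB} with Gronwall's inequality would bound $A$ and $B$, hence $c$. By Lemma \ref{lem:off}(i) the gradient would be bounded too, which contradicts the maximality of $T_j$. So $\rho+|v|$ is unbounded, and in particular $V_0^j\notin\cE$.

We have shown that every open set which meets $\cE$ contains a nonempty open set disjoint from $\cE$. Hence $\cE$ is nowhere dense. \qed

\subsection{Proof of Theorem \ref{thm3}}

Take $c_*=1$ in \eqref{Omega}. The energy $E=\int_0^\infty\Omega(\p_r)\,dr$ is finite and conserved, and it bounds the flux $\int r^2(B+1)^2dt$ through every incoming ray.

Let $r=R_+(t)$ be the outgoing ray from $(0,0)$. The triangles $\Delta(0,t_2)$ exhaust $\mathcal T=\{r\le R_+(t)\}$. So \eqref{M} holds in $\mathcal T$, and $R_+(t)\ge kt$. If $|A-1|+|B+1|=\beta$ at a point of $\mathcal T$, the gradient bound gives $E\ge k\beta^3r^3$. Hence
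\begin{equation}\label{oneoverr}
|A-1|+|B+1|\le C/r\qquad\text{in }\mathcal T .
\end{equation}

We claim that $\zeta(t,R_+(t))\to0$ as $t\to\infty$. Consider the incoming ray from $(0,r_0)$, with $r_0$ large, until it enters $\mathcal T$. On it $r\ge kt$ and $r\ge r_0-Ct$, so $r\ge k(r_0+t)$. The flux bound and the Cauchy--Schwarz inequality give $\int|B+1|\,dt\le Cr_0^{-1/2}$. Thus the ray enters $\mathcal T$ before time $r_0+1$.

We have $|\uL A|\le C(|A-1|+|B+1|)/r_0$, so Gronwall's inequality gives $|A-1|\le C/r_0$ along the ray. Hence $\int(|H|+G)\,dt\le C/r_0$. Initially $y$ is bounded, and $\zeta(0,r_0)\to0$ as $r_0\to\infty$. By \eqref{Lform}, $y$ stays bounded and $|\zeta|\le C|\zeta(0,r_0)|+Cr_0^{-2}$. This proves the claim.

In $\mathcal T\cap\{r\ge1\}$ we have $G\le Cr^{-3}$ and $|H|\le Cr^{-2}$ by \eqref{oneoverr}. Integrating \eqref{Lform} inward from $r=R_+(t)$, we obtain
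\[
|Z(t,r)|\le\ve(t)\,r+C/r\qquad\text{in }\mathcal T\cap\{r\ge1\},
\]
for some nonincreasing function $\ve(t)\to0$.

Let $t_j\to\infty$. Choose $\ell_j\to\infty$ so slowly that $\ell_j/t_j\to0$ and $\ell_j\ve(t_j/2)\le1$. After rescaling by $\ell_j$, Proposition \ref{prop:noconc} applies on $\{|t-t_j|<\ell_j,\ r<\ell_j\}$. It shows that $D\to0$ uniformly on $\{|t-t_j|\le\ell_j/2,\ r\le\ell_j/2\}$.

By \eqref{E1}, $Z$ is then uniformly bounded at bounded distance from $(t_j,0)$. Lemma \ref{lem:holder} gives $|D|\le Cr^{1/2}$ there. Now fix $r_1$, and integrate $Y\theta=-S$ inward from the radius $r_1$. By \eqref{oneoverr} and dominated convergence,
\[
\limsup_{j\to\infty}\ \sup_{r\le r_1}\big(|\theta(t_j,r)|+|\bt(t_j,r)|\big)\le C/r_1 .
\]
Since $r_1$ is arbitrary, the theorem follows. \qed

\begin{thebibliography}{99}
\small

\bibitem{BCD} H. Bahouri, J.-Y. Chemin, R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.

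\bibitem{BH} M. Bordemann, J. Hoppe, The dynamics of relativistic membranes. Reduction to 2-dimensional fluid dynamics, Phys. Lett. B 317 (1993), 315--320.

\bibitem{CL} L. Cai, J. Liu, Formation of singularities for the relativistic membrane equation with radial symmetry, arXiv:2508.07895.

\bibitem{Chr86} D. Christodoulou, Global solutions of nonlinear hyperbolic equations for small initial data, Comm. Pure Appl. Math. 39 (1986), 267--282.

\bibitem{Chr93} D. Christodoulou, Bounded variation solutions of the spherically symmetric Einstein-scalar field equations, Comm. Pure Appl. Math. 46 (1993), 1131--1220.

\bibitem{Chr94} D. Christodoulou, Examples of naked singularity formation in the gravitational collapse of a scalar field, Ann. of Math. 140 (1994), 607--653.

\bibitem{Chr99} D. Christodoulou, The instability of naked singularities in the gravitational collapse of a scalar field, Ann. of Math. 149 (1999), 183--217.

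\bibitem{CM} D. Christodoulou, S. Miao, \emph{Compressible Flow and Euler's Equations}, International Press, 2014.

\bibitem{Daf} C. M. Dafermos, \emph{Hyperbolic Conservation Laws in Continuum Physics}, 4th ed., Springer, 2016.

\bibitem{DWY} B. Ding, I. Witt, H. Yin, The global smooth symmetric solution to 2-D full compressible Euler system of Chaplygin gases, J. Differential Equations 258 (2015), 445--482.

\bibitem{DKM} T. Duyckaerts, C. Kenig, F. Merle, Classification of the radial solutions of the focusing, energy-critical wave equation, Camb. J. Math. 1 (2013), 75--144.

\bibitem{GY} M. Gao, H. Yin, Global classical solutions to 3D irrotational compressible Euler equations of Chaplygin gases with weakly decaying initial data, arXiv:2608.13166.

\bibitem{Godin} P. Godin, Global existence of a class of smooth 3D spherically symmetric flows of Chaplygin gases with variable entropy, J. Math. Pures Appl. 87 (2007), 91--117.

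\bibitem{HY} F. Hou, H. Yin, Global smooth axisymmetric solutions to 2D compressible Euler equations of Chaplygin gases with non-zero vorticity, J. Differential Equations 267 (2019), 3114--3161.

\bibitem{Kl} S. Klainerman, The null condition and global existence to nonlinear wave equations, Lectures in Appl. Math. 23, Amer. Math. Soc., 1986, 293--326.

\bibitem{KWZ} D.-X. Kong, C. Wei, Q. Zhang, Formation of singularities in one-dimensional Chaplygin gas, J. Hyperbolic Differ. Equ. 11 (2014), 521--561.

\bibitem{LZ} G. Lai, M. Zhu, Formation of singularities of solutions to the compressible Euler equations for a Chaplygin gas, Appl. Math. Lett. 129 (2022).

\bibitem{Li} J. Li, Interior instability of naked singularities of a scalar field, arXiv:2508.07655.

\bibitem{LL} J. Liu, J. Li, A robust proof of the instability of naked singularities of a scalar field in spherical symmetry, arXiv:1710.02922.

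\bibitem{Majda} A. Majda, \emph{Compressible Fluid Flow and Systems of Conservation Laws in Several Space Variables}, Applied Mathematical Sciences 53, Springer, 1984.

\bibitem{RS} B. L. Rozhdestvenskii, A. D. Sidorenko, Impossibility of the ``gradient catastrophe'' for slightly non-linear systems, USSR Comput. Math. Math. Phys. 7 (1967), 282--287.

\bibitem{Sideris} T. C. Sideris, Formation of singularities in three-dimensional compressible fluids, Comm. Math. Phys. 101 (1985), 475--485.

\bibitem{SZ} J. Singh, W. Zheng, Nonlinear stability of continuously self-similar naked singularities for the Einstein-scalar field equations II: linearized stability, arXiv:2605.16095.

\bibitem{WW} J. Wang, C. Wei, Global existence of smooth solution to relativistic membrane equation with large data, arXiv:1708.03839.

\bibitem{Wong} W. W.-Y. Wong, Singularities of axially symmetric time-like minimal submanifolds in Minkowski space, arXiv:1607.06846.

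\bibitem{Zheng} W. Zheng, Nonlinear stability of continuously self-similar naked singularities for the Einstein-scalar field equations I: main results, arXiv:2605.16235.

\end{thebibliography}

\end{document}
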